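# Monopoles and Non-Semisimple Extended Topological Quantum Field Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of De Renzi's theorem that the Costantino–Geer–Patureau invariants of a relative modular category extend to a graded Extended Topological Quantum Field Theory (ETQFT). We let edges colored by the periodicity group have free ends, called *monopoles*, and we extend the invariant to such graphs before applying the universal construction. The grading and its signs are then present from the start, and symmetric monoidality follows by compressing surfaces.

## Preface

Costantino, Geer, and Patureau [CGP14] obtained surgery invariants of closed 3-manifolds from ribbon categories that are semisimple only generically, and finite only up to the action of an abelian group $Z$. Their invariant $\mathrm{CGP}_{\mathcal C}$ is defined for manifolds carrying an admissible ribbon graph and cohomology class. For unrolled quantum $\mathfrak{sl}_2$, Blanchet, Costantino, Geer, and Patureau [BCGP16] showed that it belongs to a TQFT with values in graded vector spaces. De Renzi [D17] then found a condition on $\mathcal C$, relative modularity, under which it belongs to an ETQFT, that is, to a symmetric monoidal 2-functor on cobordisms of dimension 1+1+1.

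### Main results

We give a new proof of the main theorem of [D17], with the same hypotheses, source, and target.

**Theorem.** *Let $\mathcal C$ be a modular $G$-category relative to $(Z,X)$. There is a symmetric monoidal 2-functor*
$$\hat{\mathbb A}:\mathbf{Cob}^{\mathrm{ad}}_{\mathcal C}\to\hat{\mathbf C}\mathbf{at}^Z_\Bbbk$$
*that sends every closed admissible 3-manifold $M$ to multiplication by $\mathrm{CGP}_{\mathcal C}(M)$.*

From [D17] we take only what is needed to state this: the definitions of $\mathcal C$, of the two 2-categories, and of the invariant.

The original proof builds an ungraded 2-functor, which is not monoidal, and then repairs it. It proves connection, domination, and triviality lemmas, computes morphism spaces between colored spheres, and establishes a series of identities between 3-discs and 3-pants. These give an action of $Z$, along which the 2-functor is extended, and the functoriality of the resulting tensor product has to be checked. We need no morphism space computations, no discs or pants, and no group action. We also avoid surgery presentations of manifolds with boundary, and we make no assumption on whether $0\in G$ is generic. The later constructions in [D21, D26, H25] treat finite modular categories, where $G$ and $Z$ do not appear.

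Several ingredients are borrowed. The universal construction and the use of surgery relations come from [BHMV95], and the 2-categorical version comes from [D17]. Lemmas 3.1 and 3.2 adapt the surgery relations of [BCGP16, Section 4] and [D17, Section 4.2]. The finger moves of Lemma 1.4 and the crossing changes of Lemma 2.2 are techniques of [CGP14]. Strands of an invertible object ending at ordered points, with Koszul signs, appear in fermion condensation [ALW19], and the word *monopole* comes from gauge theory. Our contribution is to build such endpoints into $\mathrm{CGP}_{\mathcal C}$, and to derive the whole theorem from the resulting freedom to perform surgery.

### Outline of the construction

The obstruction to monoidality is that a strand colored by an invertible object $\sigma(k)$, with $k\in Z$, prevents a manifold from being cut along a sphere. We allow this strand to break into two monopoles of opposite charges. The invariant extends to graphs with monopoles, because these can be tied together again in an essentially unique way. The total charge then grades the universal construction.

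In the resulting categories, we may perform surgery on any circle or sphere, at the cost of changing decorations. Surgery on a curve lying in a surface compresses that surface. This gives both the fullness and the essential surjectivity required for monoidality.

### Structure of the exposition

Chapter 1 recalls the setting. Chapter 2 introduces monopoles and defines the 2-functor, Chapter 3 treats surgery, and Chapter 4 proves the theorem. Chapter 5, which the proof does not use, identifies our 2-functor with that of [D17]. Appendix A contains a signature computation, and Appendix B recalls complete graded linear categories.

## Chapter 1. Relative modular categories and admissible cobordisms

This chapter fixes notation and records two elementary lemmas. Manifolds are compact and oriented, 2-categories are weak, and $\Bbbk$ is an algebraically closed field.

### 1.1. Relative modular categories

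Let $G$ and $Z$ be abelian groups. Let $X=-X$ be a subset of $G$ such that no finite union of translates of $X$ covers $G$. Elements of $G\smallsetminus X$ are *generic*.

Let $\mathcal C=\bigoplus_{g\in G}\mathcal C_g$ be a ribbon linear category with $\mathrm{End}(\mathbb 1)=\Bbbk$, braiding $c$, and twist $\theta$. Objects of $\mathcal C_g$ have *index* $g$. Indices add under tensor products and change sign under duality. We are given a non-zero modified trace $\mathrm t$ on the ideal of projective objects, and we set $\mathrm d(V)=\mathrm t(\mathrm{id}_V)$. We are also given a monoidal functor $\sigma:Z\to\mathcal C_0$ with $\theta_{\sigma(k)}=\mathrm{id}$, through which $Z$ acts freely on isomorphism classes of simple objects.

**Definition 1.1** ([D17]). $\mathcal C$ is a *modular $G$-category relative to $(Z,X)$* if the following conditions hold.

- **(R1)** For generic $g$, there is a non-empty finite family $(V_i)_{i\in I_g}$ of objects of $\mathcal C_g$ with epic evaluation. The space $\mathrm{Hom}(V_i\otimes\sigma(k),V_j\otimes\sigma(l))$ is $\Bbbk$ if $(i,k)=(j,l)$ and is zero otherwise. Every identity morphism of $\mathcal C_g$ is a finite sum of morphisms factoring through the $V_i\otimes\sigma(k)$.
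- **(R2)** There is a bilinear map $\psi:G\times Z\to\Bbbk^*$ with $c_{\sigma(k),V}\circ c_{V,\sigma(k)}=\psi(g,k)\,\mathrm{id}$ for all $V\in\mathcal C_g$.
- **(R3)** Let $\Omega_g=\sum_{i\in I_g}\mathrm d(V_i)V_i$ be the *Kirby color*. There is $\zeta\in\Bbbk^*$ with the following property. For generic $g,h$ and $i,j\in I_g$, the endomorphism $f_{ij}$ of $V_i\otimes V_j^*$ obtained by encircling both strands with a 0-framed $\Omega_h$-colored unknot satisfies
$$\mathrm d(V_i)\,f_{ij}=\delta_{ij}\,\zeta\;\mathrm{coev}_{V_i}\circ\mathrm{ev}_{V_i}.$$

The $V_i$ are projective, and (R3) shows that $\mathrm d(V_i)\neq0$. We draw $c$ as a positive crossing. A *skein relation* is a relation between ribbon graphs in a ball that holds under the Reshetikhin–Turaev functor [T94].

Let $\mu_{k,l}:\sigma(k)\otimes\sigma(l)\to\sigma(k+l)$ be the coherence isomorphisms of $\sigma$. When $k_1+\dots+k_r=0$, they give a canonical isomorphism
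$$\nu_{k_1,\dots,k_r}:\mathbb 1\to\sigma(k_1)\otimes\dots\otimes\sigma(k_r).$$
Define $\gamma(k,l)\in\Bbbk^*$ by $\mu_{l,k}\circ c_{\sigma(k),\sigma(l)}=\gamma(k,l)\,\mu_{k,l}$. Then $\gamma$ is bilinear, and $\gamma(k,l)\gamma(l,k)=1$ by (R2).

Consider a strand colored by $V\in\mathcal C_g$, with $g$ generic. A $\pm1$-framed $\Omega_g$-colored meridian, having linking number $\mp1$ with the strand, acts on it as $\Delta_\pm\theta_V^{\mp1}$. The constants $\Delta_\pm$ depend on neither $V$ nor $g$ [CGP14, Lemma 5.10]. The next fact is [D17, Proposition 1.2], and we include its proof.

**Lemma 1.2.** $\Delta_+\Delta_-=\zeta$.

*Proof.* Encircle a $V_i$-colored strand by a 0-framed meridian $K$, with linking number $1$. Encircle $K$ by a 1-framed meridian $K'$, with linking number $-1$. Color both by $\Omega_g$. Removing $K'$ and then $K$ gives $\Delta_+\Delta_-\theta_{V_i}$. Applying (R3) to $K$ instead fuses the strand with $K'$, and gives $\zeta\theta_{V_i}$. ∎

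Fix a square root $\mathcal D$ of $\zeta$, and set $\delta=\mathcal D/\Delta_-$.

### 1.2. 2-Category of admissible cobordisms

The symmetric monoidal 2-category $\mathbf{Cob}_{\mathcal C}$ of [D17, Chapter 2] is as follows.

- An object $\Gamma$ is a closed 1-manifold with one base point per component, and a class in $H^1(\,\cdot\,;G)$ relative to the base points.
- A 1-morphism $\Sigma$ is a 2-dimensional cobordism with framed points colored by homogeneous objects. It has base points in every component, a relative class on the complement of the colored points, and a Lagrangian in $H_1(\Sigma;\mathbb R)$.
- A 2-morphism $M$ is a diffeomorphism class of cobordisms with corners. It carries a ribbon graph $T$ colored by homogeneous objects, a class $\omega\in H^1(M\smallsetminus T;G)$ relative to the base points of its boundary, and an integer $n(M)$, the *signature defect*.

Decorations extend those of the boundary, and are constant along the vertical boundary $\Gamma\times I$. We call the value of $\omega$ on a closed curve, or on a path between base points, its *holonomy*. The holonomy of a positive meridian of an edge must be the index of that edge. To *add base points* means to lift $\omega$ to a class relative to them, which is always possible.

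Horizontal composition $\circ$ and vertical composition $*$ are given by gluing, and the tensor product is $\sqcup$. Defects add, except for a Maslov correction in vertical compositions, recalled in Appendix A.

A curve is *generic* if its holonomy is. A connected subset of a surface or 3-manifold is *admissible* if it contains a generic closed curve or meets a point or edge with a projective color. A morphism is *admissible* if all its components disjoint from the incoming (horizontal) boundary are admissible. It is *strongly admissible* if all its components are. Admissible morphisms form the symmetric monoidal sub-2-category $\mathbf{Cob}^{\mathrm{ad}}_{\mathcal C}$.

### 1.3. Costantino–Geer–Patureau invariants

Let $T\subset S^3$ be a closed graph with a projective edge. Cutting that edge gives an endomorphism of its color, whose modified trace is an isotopy invariant $F'(T)$ [GPT09].

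Two local operations on decorations are called *stabilizations*.

- A *projective stabilization* acts on an edge with projective color $U$. It replaces $\mathrm{id}_U$ by $(\mathrm{id}_U\otimes\mathrm{ev}_{V_j})\circ s$, where $s$ is a section of this epimorphism. This creates an edge colored by any prescribed $V_j$.
- A *generic stabilization* inserts a certain Kirby-colored link in a tubular neighborhood of a generic curve, and divides by $\Delta_+\Delta_-$. We only use that it creates projective edges and changes nothing outside that neighborhood.

A surgery presentation $L\subset S^3$ of a closed connected $M$ is *computable* if all meridians of $L$ are generic, or equivalently if the cores of the surgery tori are. We then color each component by $\Omega_h$, where $h$ is the holonomy of its positive meridian. Write $|L|$ for the number of components and $\mathrm{sig}(L)$ for the signature of the linking matrix.

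The following statement defines the invariant to be extended. It comes from [CGP14, Section 4] and [BCGP16, Section 4], and is normalized as in [D17, Section 3.2]. It uses only $\Delta_+\Delta_-\ne0$, and not (R3).

**Theorem 1.3.** *There is a multiplicative invariant $\mathrm{CGP}_{\mathcal C}$ of closed admissible 2-morphisms that is unchanged by stabilizations and satisfies*
$$\mathrm{CGP}_{\mathcal C}(M)=\mathcal D^{-1-|L|}\,\delta^{\,n(M)-\mathrm{sig}(L)}\,F'(L\cup T)\tag{1.1}$$
*whenever $M$ is connected, $T$ has a projective edge, and $L$ is computable.*

**Lemma 1.4.** *Let $W$ be a connected admissible open subset of the interior of $M$. Let $\beta_1,\dots,\beta_r$ be disjoint closed curves in $M\smallsetminus T$, each meeting $W$. After stabilizations and an isotopy of $T$, all supported in $W$, the curves $\beta_a$ are generic and $W$ meets an edge colored by some $V_j$.*

*Proof.* After a generic stabilization, if needed, $W$ meets a projective edge. Choose a generic $g$ such that all $\omega(\beta_a)\pm g$ are generic. This excludes only finitely many translates of $X$. Create an edge colored by $V_j$, with $j\in I_g$, by projective stabilization. For each $a$, push a finger of this edge through $W$ and across $\beta_a$. This changes $\omega(\beta_a)$ by $\pm g$. ∎

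Applied to the cores of the surgery tori, the lemma makes any presentation computable. It follows that $\mathrm{CGP}_{\mathcal C}$ respects skein relations in any ball whose complement in its component is admissible. Indeed, keep the surgery tori off the ball, apply the lemma outside it, and use (1.1). All skein relations below are of this kind.

## Chapter 2. Graded extension of Costantino–Geer–Patureau invariants

In this chapter we extend the invariant to graphs with free ends, and we apply the universal construction to this extension.

### 2.1. Monopoles

**Definition 2.1.** A *monopole of charge $k\in Z$* is a free initial end, in the interior of $M$, of an edge colored by $\sigma(k)$. A *charged cobordism* is defined like a 2-morphism of $\mathbf{Cob}_{\mathcal C}$, except that its graph may have monopoles. These are totally ordered, and they count as base points for $\omega$. The *degree* $|M|$ is the sum of the charges.

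The base point attached to a monopole is any point of a small sphere around it, off the edge. The choice is immaterial, since this punctured sphere is contractible. Admissibility is defined as before. In $M'*M$ and $M'\sqcup M$, the monopoles of $M'$ are listed first.

We take linear combinations of charged cobordisms modulo the rule
$$M(\dots,x,y,\dots)=\gamma(k,l)\,M(\dots,y,x,\dots),\tag{2.1}$$
where $x,y$ are consecutive monopoles of charges $k,l$. The factor produced by a reordering depends only on the permutation, because $\gamma(k,l)\gamma(l,k)=1$. A block of total charge zero can be moved freely.

Let $x_1,\dots,x_r$ be consecutive monopoles in one component, with charges $k_1+\dots+k_r=0$. To *tether* them, place a coupon colored by $\nu_{k_1,\dots,k_r}$ in that component. Join its outputs to the $x_a$ by disjoint framed arcs $\alpha_a$ colored by $\sigma(k_a)$. These arcs have index $0$, so restricting $\omega$ gives a charged cobordism $M'$ in which the $x_a$ have disappeared. Set
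$$M^\alpha=\prod_{a=1}^r\psi(\omega(\alpha_a),k_a)^{-1}\cdot M'.$$
The holonomies are computed after adding a base point at the coupon. A different lift of $\omega$ shifts all of them by the same element, which does not change the product.

**Lemma 2.2.** *Let $M$ be closed, connected, admissible, and of degree zero. Tether all its monopoles to one coupon. Then $\langle M\rangle:=\mathrm{CGP}_{\mathcal C}(M^\alpha)$ does not depend on the tethering, and it respects (2.1).*

*Proof.* Take two tetherings. Lemma 1.4, applied away from both, gives a computable presentation $L$, so we can compare them in $S^3$ using (1.1). Dragging a coupon shifts all holonomies equally, so we may assume that the coupons coincide.

The two systems of arcs then differ by isotopies, changes of framing, crossing changes among themselves, and crossing changes with $L\cup T$. The first three have no effect, since $\theta_{\sigma(k)}=\mathrm{id}$ and $\psi(0,k)=1$. Now change a crossing between $\alpha_a$ and a strand of index $g$ from negative to positive. This multiplies $F'$ by $\psi(g,k_a)$, by (R2), and the same holds for components of $L$ because Kirby colors are homogeneous. It also adds a positive meridian of the strand to $\alpha_a$, so it adds $g$ to $\omega(\alpha_a)$. The two effects cancel.

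Finally, exchanging two consecutive monopoles amounts to crossing their arcs just above the coupon. The equality $c_{\sigma(k),\sigma(l)}\circ\mu_{k,l}^{-1}=\gamma(k,l)\,\mu_{l,k}^{-1}$ gives (2.1). ∎

Set $\langle M\rangle=0$ if $M$ is connected of non-zero degree. For a general closed admissible $M$, use (2.1) to group the monopoles by component, and take the product. Then $\langle\,\cdot\,\rangle$ extends $\mathrm{CGP}_{\mathcal C}$ and satisfies
$$\langle M\sqcup M'\rangle=\langle M\rangle\langle M'\rangle.$$
It respects stabilizations and skein relations, since tethers can avoid the regions where these take place. Moreover, tethering any block of total charge zero gives
$$\langle M\rangle=\langle M^\alpha\rangle.\tag{2.2}$$
To see this, we may assume that $M$ is connected of degree zero. Move the block to the front, and tether the other monopoles to a coupon next to the first one. The two coupons fuse into one, because a tensor product of two morphisms $\nu$ is again a morphism $\nu$.

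### 2.2. Graded universal construction

Let $\Sigma,\Sigma':\varnothing\to\Gamma$ be admissible 1-morphisms. All components of $\Sigma$ are admissible, so every admissible charged cobordism from $\Sigma$ to $\Sigma'$ is strongly admissible.

A *closure* consists of an admissible $\Sigma'':\Gamma\to\varnothing$ and two admissible charged cobordisms $P:\mathrm{id}_\varnothing\Rightarrow\Sigma''\circ\Sigma$ and $Q:\Sigma''\circ\Sigma'\Rightarrow\mathrm{id}_\varnothing$. It defines a linear form
$$\varphi(x)=\langle Q*(\mathrm{id}_{\Sigma''}\circ x)*P\rangle$$
on linear combinations $x$ of admissible charged cobordisms from $\Sigma$ to $\Sigma'$. This form vanishes outside degree $-|P|-|Q|$. We write $x\approx y$ if $\varphi(x)=\varphi(y)$ for every closure.

**Definition 2.3.** The graded linear category $\mathbb A(\Gamma)$ has as objects the admissible 1-morphisms $\varnothing\to\Gamma$. Its morphisms are the linear combinations of admissible charged cobordisms, modulo (2.1) and $\approx$. Its composition is $*$.

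For admissible $\Sigma:\Gamma\to\Gamma'$, let $\mathbb A(\Sigma)$ be the functor $\Sigma_0\mapsto\Sigma\circ\Sigma_0$, $x\mapsto\mathrm{id}_\Sigma\circ x$. For an admissible 2-morphism $M$, let $\mathbb A(M)$ have the components $M\circ\mathrm{id}_{\Sigma_0}$. Define
$$\iota:\Bbbk\to\mathbb A(\varnothing),\qquad\chi:\mathbb A(\Gamma)\boxtimes\mathbb A(\Gamma')\to\mathbb A(\Gamma\sqcup\Gamma')$$
by the empty surface and by disjoint union. The terminology in the next statement is recalled in Appendix B.

**Proposition 2.4.** *These data define a lax symmetric monoidal 2-functor $\mathbb A:\mathbf{Cob}^{\mathrm{ad}}_{\mathcal C}\to\mathbf{Cat}^Z_\Bbbk$.*

*Proof.* First we check that the operations respect $\approx$. A closure of $y*x$, of $x*y$, or of $\mathrm{id}_\Sigma\circ x$ is a closure of $x$, after absorbing $y$ or $\Sigma$ into the triple. Next, $x\sqcup y=(x\sqcup\mathrm{id})*(\mathrm{id}\sqcup y)$. Up to structural isomorphisms, $x\sqcup\mathrm{id}_{\Sigma_0}$ is the image of $x$ under the functor of the admissible 1-morphism $\mathrm{id}_\Gamma\sqcup\Sigma_0$. The same applies to the other factor.

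Without monopoles, linear combinations, or quotients, our assignment is the 2-functor $\mathbf{Cob}^{\mathrm{ad}}_{\mathcal C}(\varnothing,-)$ represented by the tensor unit. This is lax symmetric monoidal. Its constraints are the mapping cylinders of the evident identifications that remove collars, rebracket, or reorder disjoint unions. Each axiom compares two composites of such identifications, and these agree. We use the same cylinders as degree zero constraints for $\mathbb A$. The axioms continue to hold, since they are already equalities in $\mathbf{Cob}^{\mathrm{ad}}_{\mathcal C}$.

It remains to check functoriality and naturality with respect to charged cobordisms. Each such condition compares two gluings of the same pieces, so it holds up to the order of the monopoles. The orders differ in only two cases, where (2.1) gives
$$(y\sqcup y')*(x\sqcup x')=\gamma(|y'|,|x|)\,(y*x)\sqcup(y'*x'),$$
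$$\tau*(x\sqcup x')=\gamma(|x|,|x'|)\,(x'\sqcup x)*\tau.$$
Here $\tau$ is the symmetry constraint. These are exactly the composition law of $\boxtimes$ and the symmetry of $\mathbf{Cat}^Z_\Bbbk$. ∎

## Chapter 3. Surgery

Here we show that surgery on circles and spheres can be traded for a change of decorations. Throughout, $M:\Sigma\Rightarrow\Sigma'$ is an admissible charged cobordism between objects of $\mathbb A(\Gamma)$.

Stabilizations, skein relations, and tethering commute with closure, so they preserve the class of $M$.

To change the topology, let $Y$ be a 3-dimensional submanifold of the interior of $M$, without monopoles and with $\partial Y$ transverse to $T$. Add base points and a Lagrangian to $\partial Y$, and regard $Y$ as a 2-morphism $\mathrm{id}_\varnothing\Rightarrow\partial Y$ of $\mathbf{Cob}_{\mathcal C}$ with defect zero. Then $M=M^\circ*(Y\sqcup\mathrm{id}_\Sigma)$, where $M^\circ$ is the complement with a suitable defect. To *replace* $Y$ by another $Y':\mathrm{id}_\varnothing\Rightarrow\partial Y$ of defect zero means to form $M^\circ*(Y'\sqcup\mathrm{id}_\Sigma)$.

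Replacement commutes with closure, by associativity and the interchange law. In the next two lemmas we may therefore assume that $M$ is closed, and compare the values of $\langle\,\cdot\,\rangle$. We may also assume that $M$ is connected, by multiplicativity, and of degree zero, since otherwise both values vanish.

### 3.1. Circles

Let $K\subset M\smallsetminus T$ be a framed knot with generic holonomy $g$, and let $Y$ be a tubular neighborhood of $K$. Let $Y'$ be the solid torus whose meridian $m$ is the longitude of $K$. Its core $K'$ is framed by the meridian of $K$, and oriented so that $m$ is positive. Color $K'$ by $\Omega_g$, and give $\partial Y$ the Lagrangian $\mathbb Rm$. Let $M_K$ be obtained by replacing $Y$ with $Y'$.

**Lemma 3.1.** $M\approx\mathcal D^{-1}M_K$.

*Proof.* Tether the monopoles outside $Y$. The exterior of $K$ is admissible, since it contains a parallel copy of $K$. Present $M_K$ by a link $L$ whose surgery tori avoid $Y'$, and make $L$ computable by applying Lemma 1.4 in this exterior.

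Surgery on $K'$ undoes surgery on $K$, so $L\cup K'$ is a computable presentation of $M$. The two presentations give the same colored graph in $S^3$. The second has one more surgery component, and Lemma A.1 shows that the exponents of $\delta$ in (1.1) agree. ∎

### 3.2. 2-Spheres

Let $S$ be a sphere in the interior of $M$ that meets $T$ in exactly two points. Suppose that the two strands cross $S$ in opposite directions and are colored by $V_i$ and $V_j$, with $i,j\in I_g$. If $i=j$, let $M_S$ be obtained by replacing a collar of $S$ with two mirror-image balls, each containing a trivial $V_i$-colored arc. This does not change the defect, since $H_1(S)=0$.

**Lemma 3.2.** *If $i\ne j$, then $M\approx0$. If $i=j$, then $M\approx\mathcal D\,\mathrm d(V_i)^{-1}M_S$.*

*Proof.* Suppose first that $S$ does not separate. Tether the monopoles away from $S$, and choose a closed curve $\beta$ in the complement of the graph that meets $S$ once. Let $L$ present the manifold obtained by cutting along $S$ and capping, with surgery tori away from $\beta$ and the caps. By Lemma 1.4, applied in $M\smallsetminus S$, we may assume that $\beta$ and the cores of these tori are generic.

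A thin neighborhood of $S\cup\beta$ is obtained from a ball by surgery on a 0-framed unknot $O$. This unknot encircles the two strands and has meridian $\beta$. Hence $L\cup O$ is a computable presentation of $M$, with the same signature as $L$. Applying (R3) to $O$ gives zero if $i\neq j$. If $i=j$, it gives $\zeta\,\mathrm d(V_i)^{-1}$ times the graph that computes $\langle M_S\rangle$. The extra surgery component contributes $\mathcal D^{-1}$, and $\zeta=\mathcal D^2$.

Suppose now that $S$ separates $M$ into two sides $M_1$ and $M_2$, with the $V_j$-colored strand entering $M_1$. Let $k$ be the total charge in $M_1$. Tether all monopoles to a coupon in $M_2$, so that each arc to $M_1$ crosses $S$ once. Apply Lemma 1.4 on each side to get a computable presentation that is split by $S$. Then $F'=\mathrm t(f_2\circ f_1)$, where
$$f_1:V_j\otimes\sigma(k)\to V_i,\qquad f_2:V_i\to V_j\otimes\sigma(k)$$
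are the values of the two sides. By (R1), this vanishes unless $i=j$ and $k=0$. If $i=j$ and $k\ne0$, then $\langle M_S\rangle$ also vanishes, by definition.

If $i=j$ and $k=0$, use (2.2) to tether each side separately instead. Then $f_1$ and $f_2$ are scalars. The value of $F'$ is $\mathrm d(V_i)f_1f_2$ for $M$, while it is $\mathrm d(V_i)f_1$ and $\mathrm d(V_i)f_2$ for the two components of $M_S$. Since $M_S$ has one more component, (1.1) gives it one more factor $\mathcal D^{-1}$. ∎

### 3.3. Compression

By *surgery on a sphere* we mean cutting along it and capping with two balls.

**Proposition 3.3.** *Let $M'$ be obtained from the underlying manifold of $M$ by a sequence of surgeries on framed knots and spheres in the interior. Then $M$ is equivalent to a linear combination of strongly admissible charged cobordisms with underlying manifold $M'$.*

*Proof.* It is enough to treat one surgery. A knot can be made disjoint from $T$, and then generic by Lemma 1.4, so Lemma 3.1 applies.

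For a sphere $S$, Lemma 1.4 provides an edge colored by some $V_j$ in the same component. Push a finger of this edge through $S$. The strands crossing $S$ then carry $U\otimes V_j\otimes V_j^*$ for some object $U$. The index of $U$ is zero, because the meridians of these strands together bound in $S\smallsetminus T$. Decomposing the identity of $U\otimes V_j$ by (R1), we reduce to three strands, which carry $V_i\otimes\sigma(k)\otimes V_j^*$.

Since $\sigma(k)$ is invertible, there is an isomorphism $e:\sigma(-k)\otimes\sigma(k)\to\mathbb 1$ with
$$\mathrm{id}_{\sigma(k)}=(\mathrm{id}\otimes e)\circ(\nu_{k,-k}\otimes\mathrm{id}).$$
By (2.2), read backwards, the coupon $\nu_{k,-k}$ can be replaced by two monopoles. This breaks the middle strand into two pieces, which we retract to opposite sides of $S$. Now Lemma 3.2 applies.

In both cases, every component affected by the surgery contains a projective edge. ∎

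We use this through a standard observation. Let $E$ be a properly embedded surface in $M$, and let $K$ be a simple closed curve in its interior, framed by $E$. The two parallels of $K$ in $E$ bound meridian discs of the new solid torus. So the surgered manifold contains the *compressed surface*, obtained by removing an annulus around $K$ and adding these discs. The discs cut the solid torus into two 2-handles, one on each side of $E$. Hence, if $E$ separates $M$, the compressed surface separates the surgered manifold and divides its boundary in the same way.

**Proposition 3.4.** *Suppose that $\partial M$ is the disjoint union of two closed surfaces $E_1$ and $E_2$. Then $M$ is equivalent to a linear combination of strongly admissible charged cobordisms in which no component meets both $E_1$ and $E_2$.*

*Proof.* A parallel copy of $E_1$ in the interior separates $E_1$ from $E_2$. Compress it to a union of spheres by surgeries on curves, and then perform surgery on these spheres. Apply Proposition 3.3. ∎

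## Chapter 4. Symmetric monoidality

We now show that $\iota$ and $\chi$ become equivalences after completion. A functor is *dominant* if every identity of its target is a finite sum of composites factoring through objects in its image.

**Proposition 4.1.** *The functor $\iota$ is fully faithful and dominant. Every closed admissible charged cobordism satisfies $M\approx\langle M\rangle\cdot\varnothing$.*

*Proof.* A closure of a closed $M$ is the disjoint union of $M$ with a fixed closed manifold. Multiplicativity gives $M\approx\langle M\rangle\cdot\varnothing$. Since $\langle\varnothing\rangle=1$, the endomorphisms of the empty surface form a copy of $\Bbbk$ in degree zero.

Let $\Sigma$ be a closed admissible surface. Apply Proposition 3.4 to $\mathrm{id}_\Sigma=\Sigma\times I$ and its two ends. Each resulting term factors through the empty surface. ∎

**Proposition 4.2.** *The functor $\chi:\mathbb A(\Gamma_1)\boxtimes\mathbb A(\Gamma_2)\to\mathbb A(\Gamma_1\sqcup\Gamma_2)$ is fully faithful and dominant.*

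*Proof.* *Faithfulness.* The disjoint union of two closures $\varphi_1,\varphi_2$ is a closure. By (2.1) and multiplicativity, its value on $x_1\sqcup x_2$ is $\lambda\,\varphi_1(x_1)\varphi_2(x_2)$ for some $\lambda\in\Bbbk^*$. Each $\varphi_a$ is supported in a single degree, so $\lambda$ can be taken independent of $x_1$ and $x_2$. An element of the kernel of $\chi$ is therefore killed by every $\varphi_1\otimes\varphi_2$. Closures separate morphisms by definition, so this element is zero.

*Fullness.* The boundary of a charged cobordism from $\Sigma_1\sqcup\Sigma_2$ to $\Sigma_1'\sqcup\Sigma_2'$ is the disjoint union of the closed surfaces
$$E_a=\Sigma_a\cup(\Gamma_a\times I)\cup\Sigma_a',\qquad a=1,2.$$
Apply Proposition 3.4. After reordering monopoles, each term has the form $x_1\sqcup x_2$, where $x_1$ consists of the components that meet $E_1$.

*Dominance.* Let $\Sigma:\varnothing\to\Gamma_1\sqcup\Gamma_2$ be admissible. In $\Sigma\times I$, compress the middle surface $\Sigma\times\{\frac12\}$ along a parallel copy of $\Gamma_1$. It becomes $\Sigma_1\sqcup\Sigma_2$, where $\Sigma_1$ is a union of discs bounded by $\Gamma_1$, and $\partial\Sigma_2=\Gamma_2$. By Proposition 3.3, $\mathrm{id}_\Sigma$ is a linear combination of decorations of the surgered manifold.

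By Lemma 1.4, we may assume that each of them has a projective edge in every component. After an isotopy, the graph is transverse to $\Sigma_1\sqcup\Sigma_2$, and a projective edge meets each component of this surface. Add base points and Lagrangians to $\Sigma_1$ and $\Sigma_2$, with zero holonomy along the vertical segments of the boundary. They become objects of $\mathbb A(\Gamma_1)$ and $\mathbb A(\Gamma_2)$. For suitable defects, each term is then a composite
$$\Sigma\Rightarrow\Sigma_1\sqcup\Sigma_2\Rightarrow\Sigma.$$
Both factors are admissible, since all their components meet the incoming boundary. ∎

**Theorem 4.3.** *The completion $\hat{\mathbb A}:\mathbf{Cob}^{\mathrm{ad}}_{\mathcal C}\to\hat{\mathbf C}\mathbf{at}^Z_\Bbbk$ is symmetric monoidal, and it extends $\mathrm{CGP}_{\mathcal C}$.*

*Proof.* Symmetric monoidality follows from Propositions 2.4, 4.1, and 4.2, together with Lemma B.1. If $M$ is a closed admissible 2-morphism, the component of $\mathbb A(M)$ at $\Sigma$ is $M\sqcup\mathrm{id}_\Sigma$. By Proposition 4.1, this equals $\mathrm{CGP}_{\mathcal C}(M)\,\mathrm{id}_\Sigma$. ∎

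## Chapter 5. Comparison with the original construction

The proof of the theorem is now complete. This chapter checks that $\mathbb A$ is the 2-functor defined in [D17, Section 5.4]. As is done there, we assume here that $\gamma$ takes values in $\{\pm1\}$.

We recall that definition. Let $\mathbf A(\Gamma)$ be constructed as in Section 2.2, with no monopoles in morphisms or closures. Fix one of the objects $V_i$, and call it $V$. Let $S_k$ be the sphere with three points carrying $V\otimes\sigma(k)\otimes V^*$. The *3-pant* $\Pi_{k,l}:S_k\sqcup S_l\Rightarrow S_{k+l}$ contains the planar graph that joins the adjacent strands $V^*$ and $V$ and fuses $\sigma(k)$ with $\sigma(l)$ through $\mu_{k,l}$. Paths in front of the plane have zero holonomy.

A degree $k$ morphism from $\Sigma$ to $\Sigma'$ is then a morphism $\Sigma\to\Sigma'\sqcup S_{-k}$ of $\mathbf A(\Gamma)$. Compositions and tensor products merge the two spheres by a 3-pant.

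**Proposition 5.1.** *This graded 2-functor is isomorphic to $\mathbb A$, compatibly with $\iota$ and $\chi$.*

*Proof.* Let $b_k:\mathrm{id}_\varnothing\Rightarrow S_k$ be the ball containing a $V$-colored arc and a monopole of charge $k$ whose edge runs straight to the boundary. We use the same convention for holonomies. Breaking the middle strand of $S_k\times I$ and applying Lemma 3.2 gives $\mathrm{id}\approx b_k*b_k'$, where $b'_k$ is a non-zero multiple of a ball. The scalar $\langle b_k'*b_k\rangle$ is a non-zero multiple of $\mathrm d(V)$, so $b_k$ is invertible.

Every degree zero morphism of $\mathbb A(\Gamma)$ can be written without monopoles. Indeed, create a $V$-colored edge in each component, connect the components by reading Lemma 3.2 backwards, and tether.

Closures of degree zero morphisms do not need monopoles either. If $|P|=-|Q|=p$, replace $(\Sigma'',P,Q)$ by $(\Sigma''\sqcup S_{-p},\,P\sqcup b_{-p},\,Q\sqcup b'_{-p})$. This changes the linear form by a non-zero scalar, and makes both cobordisms degree zero morphisms of $\mathbb A(\varnothing)$. Hence $\mathbf A(\Gamma)$ is the degree zero part of $\mathbb A(\Gamma)$.

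It follows that $x\mapsto x\sqcup b_{-k}$ identifies the two spaces of degree $k$ morphisms, and it commutes with the action of cobordisms. Tethering identifies $b_0$ with the 3-disc used for identities in [D17]. Using parallel tethers and sliding $\mu_{k,l}$ into the coupon $\nu$ gives $\Pi_{k,l}*(b_k\sqcup b_l)\approx b_{k+l}$.

By (2.1), our map therefore preserves compositions and tensor products in degrees $k,l$, up to the factor $\gamma(k,l)$. This factor is a symmetric 2-cocycle with values in the divisible group $\Bbbk^*$, hence a coboundary. Rescaling in each degree removes it. ∎

## Appendix A. Signature defects

This appendix proves the special case of Wall's formula [W69] that is used in Lemma 3.1.

For Lagrangians $\lambda_1,\lambda_2,\lambda_3$, let $\mathrm{Mas}(\lambda_1,\lambda_2,\lambda_3)$ be the signature of the form $(a,b)\mapsto a\cdot b_2$ on $\lambda_1\cap(\lambda_2+\lambda_3)$, where $b=b_2+b_3$ with $b_i\in\lambda_i$. It vanishes when two of the Lagrangians coincide. If $M$ and $M'$ are glued along a surface with Lagrangian $\lambda$, then
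$$n(M'*M)=n(M)+n(M')-\mathrm{Mas}(\lambda_M,\lambda,\lambda_{M'}).$$
Here $\lambda_M$ and $\lambda_{M'}$ are the Lagrangians of the outer boundaries, transported through $M$ and $M'$. When the outer boundaries are empty, they are the kernels of the inclusions in real homology.

**Lemma A.1.** *In the proof of Lemma 3.1, we have $n(M)-n(M_K)=\mathrm{sig}(L\cup K')-\mathrm{sig}(L)$.*

*Proof.* Write $M=N*Y$ and $M_K=N*Y'$. Let $m,\ell$ be the meridian and longitude of $K'$, so that $m\cdot\ell=1$ on $\partial Y'$. Since $\lambda_{Y'}=\mathbb Rm$ and $\lambda_Y=\mathbb R\ell$, we have
$$n(M)-n(M_K)=-\mathrm{Mas}(\mathbb R\ell,\mathbb Rm,\lambda_N).$$

Let $\Lambda$ be the linking matrix of $L$. Let $v$ be the vector of linking numbers of $K'$ with $L$, and let $a$ be the framing of $K'$. Then $H_1(N;\mathbb R)$ is generated by $m$ and the vector $\mathbf m$ of meridians of $L$, with relations $\Lambda\mathbf m+vm=0$. In this space, $\ell=am+v^{\mathsf T}\mathbf m$.

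If $v\notin\operatorname{im}\Lambda$, then $m=0$ in $H_1(N;\mathbb R)$. So $\lambda_N=\mathbb Rm$, and the Maslov index vanishes. Adding $K'$ pairs a null vector of $\Lambda$ into a hyperbolic plane, so the signature does not change either.

If $v=\Lambda w$, put $f=a-w^{\mathsf T}\Lambda w$. The linking matrix of $L\cup K'$ is congruent to $\Lambda\oplus(f)$, and $\lambda_N$ is spanned by $\ell-fm$. Since $\ell=fm+(\ell-fm)$, the Maslov form takes the value $\ell\cdot fm=-f$ on $\ell$. Both sides of the statement equal the sign of $f$. ∎

## Appendix B. Complete graded linear categories

This appendix recalls the target 2-category, and the passage to completions.

Let $\mathbf{Cat}^Z_\Bbbk$ be the 2-category of categories enriched in $Z$-graded vector spaces, with symmetry given by $\gamma$. Its tensor product $\boxtimes$ has composition
$$(y\otimes y')(x\otimes x')=\gamma(|y'|,|x|)\,yx\otimes y'x',$$
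and its symmetry sends $x\otimes x'$ to $\gamma(|x|,|x'|)\,x'\otimes x$.

A graded category is *complete* if it is closed under shifts, finite sums, and retracts. The *completion* $\hat A$ of $A$ is obtained by adding these formally. Complete categories form $\hat{\mathbf C}\mathbf{at}^Z_\Bbbk$, whose tensor product $\hat\boxtimes$ and unit are the completions of $\boxtimes$ and $\Bbbk$.

Symmetric monoidal 2-functors are understood as in [S11]. They have structure 1-morphisms $\iota$ and $\chi$ that are adjoint equivalences, together with invertible constraints. We say *lax* when $\iota$ and $\chi$ are not required to be equivalences.

**Lemma B.1.** *Let $\mathbb A$ be a lax symmetric monoidal 2-functor into $\mathbf{Cat}^Z_\Bbbk$ whose structure functors are fully faithful and dominant. Then its completion is symmetric monoidal.*

*Proof.* A fully faithful dominant functor becomes an equivalence after completion, because every object of its target is a retract of a finite sum of shifts of objects in its image. In particular, $\hat A_1\hat\boxtimes\cdots\hat\boxtimes\hat A_r$ is a completion of $A_1\boxtimes\dots\boxtimes A_r$.

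A functor into a complete category extends to the completion of its source, uniquely up to unique isomorphism, and natural transformations extend uniquely [K82, Chapter 5]. So the structure functors and constraints of $\mathbb A$ extend, and the axioms persist by uniqueness. The extensions of $\iota$ and $\chi$ have equivalences as components, so they can be promoted to adjoint equivalences. ∎
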